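\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{{\C P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dif}{\mathrm{Dif}}
\newcommand{\R}{\mathcal R}
\newcommand{\wA}{\widetilde A}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\newcommand{\ndot}{\bullet}
\def\O{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Br}{Bar}

\newtheorem*{theorem}{Theorem}
\newtheorem*{propos}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
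\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title[Differential operators on flag varieties]%
{Unstable excision and the cohomology of the Lie algebras of
differential operators on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\section*{Abstract}

Let $\lambda$ be a line bundle with nonzero sections on a generalized flag
variety~$M$, and let $\Dif_{\lambda,M}$ be its algebra of global differential
operators. We determine the cohomology of the Lie algebra
$\gl_r(\Dif_{\lambda,M})$ for every finite $r\ge1$ and in all degrees. It is the
tensor product of an explicit quotient of the stable cohomology and an algebra of
new classes, which do not come from cyclic cocycles. The second factor depends
only on the ring $H^\ndot(M;\C)$ and on $N=r\dim H^0(M,\lambda)$. For $M=\CP^n$
it is an exterior algebra on classes $\xi_{2N+1},\xi_{2N+3},\dots$. For example,
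at the integral points of Feigin's family $\gl(\lambda)$ we obtain
$$
H^\ndot(\Dif_{\O(N-1),\CP^1})=
\wedge^\ndot(t_1,t_3,\dots,t_{2N-1};\ \iota^*\Psi_3,\iota^*\Psi_5,\dots;\
\xi_{2N+1},\xi_{2N+3},\dots),
$$
where the $t_i$ come from $\gl_N$ and the $\Psi_i$ are the Lifting cocycles. The
proof rests on an excision theorem for Lie algebra homology which holds outside
the stable range.

\section*{Introduction}

For a unital algebra $A$, the homology of the Lie algebra $\gl_\infty(A)$ of
finite matrices is freely generated by the cyclic homology of~$A$ ([LQ], [T]).
Shoikhet [Sh1] showed that for the algebra $\Dif_n$ of differential operators on
$\C^n$ the dual generators are the Lifting cocycles
$\Psi_{2n+1},\Psi_{2n+3},\dots$. His method is to integrate them over $\CP^n$,
which gives classes of $\gl_\infty(\Dif_{\lambda,\CP^n})$. For $n=1$ he showed
that the integrals, together with the pull-backs $\iota^*\Psi_{2k+1}$ along a
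chart, generate the cohomology of this Lie algebra.

Here we study the Lie algebra $\Dif_{\lambda,M}$ itself, and matrices of any
fixed size over it. The stable answer is wrong for these Lie algebras. Indeed,
$\gl_r(\Dif_{\lambda,M})$ acts on a space of finite dimension~$N$, so the
Amitsur--Levitzki identity kills some stable classes. We show that this accounts
for all relations among the stable classes, and that the Cayley--Hamilton
identity gives rise to further, unstable classes.

\subsection{}
Let $M$ be a generalized flag variety and $\lambda$ a line bundle with
$V=H^0(M,\lambda)\ne0$. Put
$$
A=\Dif_{\lambda,M},\qquad N=r\dim V=r\cdot\chi(\lambda).
$$
We have $H^\ndot(\gl_\infty(A))=\wedge^\ndot(P^\ndot(A))$, where
$P^k(A)=HC^{k-1}(A)$. This space lies in odd degrees, and
$\dim P^{2k+1}(A)=b_0(M)+b_2(M)+\dots+b_{2k}(M)$. Let $t_{2k+1}\in P^{2k+1}(A)$ be
the class of the cyclic cocycle $\Tr_V(a_0a_1\cdots a_{2k})$.

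We prove (Theorem 4.3) that for every $r\ge1$
\begin{equation}\label{main}
H^\ndot(\gl_r(\Dif_{\lambda,M}))\simeq
\wedge^\ndot\bigl(P^\ndot(A)/\langle t_{2N+1},t_{2N+3},\dots\rangle\bigr)
\otimes\R^\ndot_N(M).
\end{equation}
The first factor is the image of the stable cohomology. To obtain the second,
resolve the ring $H^\ndot(M;\C)$ by a free associative DG algebra, replace the
generators by generic $N\times N$ matrices, and take $\GL_N$-invariants. Then
$\R^\ndot_N(M)$ is the cohomology of the Koszul complex which kills the traces
of the cohomology classes of cyclic words (Subsec.~4.2). This complex is
finite-dimensional in each degree.

It follows that restriction from $\gl_\infty(A)$ to $\gl_r(A)$ is an isomorphism
on cohomology in degrees $\le2N$. In degree $2N+1$ its kernel is a line and its
cokernel is $\Sym^{N+1}H^2(M;\C)$ (Corollary 4.4).

We do not have a closed formula for $\R_N(M)$ for every $M$. For projective
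spaces we do (Theorem 5.3):
\begin{equation}\label{proj}
\R^\ndot_N(\CP^n)\simeq\wedge^\ndot(\xi_{2N+1},\xi_{2N+3},\xi_{2N+5},\dots).
\end{equation}
So in each odd degree above $2N$ one stable generator disappears and one new
generator takes its place. The new generators are not restrictions of classes of
$\gl_\infty(A)$. In particular, they cannot be obtained by integrating the
Lifting formulas.

\subsection{}
Formula \eqref{main} comes from a general result (Theorems 3.2 and 3.3). Let $A$
be a finitely generated Noetherian algebra of finite Gelfand--Kirillov dimension,
and let $I=I^2$ be an ideal which annihilates all finite-dimensional modules. Let
$B$ be the \emph{derived} quotient of $A$ by $I$, and $J$ the homotopy kernel of
$A\to B$. Then the homology of $\gl_r(J)$ does not depend on $r\ge1$.
Consequently, if the relative cyclic cohomology has finite type, the cochains of
$\gl_r(A)$ are obtained from those of $\gl_r(B)$ by adjoining it freely. The
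algebra $B$ is determined by the finite-dimensional modules and their derived
endomorphisms. For $\Dif_{\lambda,M}$ this is how the ring $H^\ndot(M;\C)$
enters.

The Lie algebras $\gl(\lambda)$ of twisted differential operators on $\CP^1$ were
introduced by Feigin [F] as a tool for the cohomology of $\Dif_1$. A conjecture
for generic values of the parameter is stated in [Sh2]. We know of no earlier
computation in all degrees at the integral values, or for line bundles with
sections on other flag varieties. The general stability theorem of [LQ] covers
only the degrees $\le r$.

Excision in cyclic homology is due to Wodzicki [W], and the corresponding
statement for $\gl_\infty$ to Hanlon [H]. Derived quotients by idempotent ideals
are taken from [HS], and the device of working modulo modules killed by such an
ideal is that of Faltings' almost ring theory. The complexes of Section~2 are
chessboard complexes (cf.\ [FH]) with coefficients in an algebra, and their
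exactness is analogous to the theory of functional identities [BCM]. The
definition of $\R_N(M)$ uses the derived representation schemes of [BKR], whose
deviation from the stable limit was studied in [BR]. Formula \eqref{proj} uses
the strong Macdonald theorem of Fishel, Grojnowski and Teleman [FGT]. We deform
the differential in their complex, following the pattern of Feigin's argument
for $\g[z]/z^n$ given in [FGT, \S2]. See [BRY] for a different application of
that theorem to $\CP^n$.

\subsection{Content of the paper}

\begin{description}
\item[Section 1] we collect the facts on derived quotients and cyclic cochains
which we need;
\item[Section 2] we attach a complex to an algebra and a bipartite graph, and
show that its higher cohomology is killed by a tensor power of~$I$;
\item[Section 3] we deduce the excision theorem;
\item[Section 4] we apply it to flag varieties and prove \eqref{main};
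\item[Section 5] we compute $\R_N(\CP^n)$.
\end{description}

\section{Derived quotients and cyclic cochains ([HS], [LQ], [T], [W])}

\subsection{}
The ground field is $\C$. Lie algebra (co)homology has trivial coefficients
unless others are shown, and no continuity is imposed on cochains. An associative
algebra is also regarded as a Lie algebra. In Sections 1--3 associative DG
algebras lie in homological degrees $\ge0$. The symbol $\Sym$ denotes the graded
symmetric algebra. A graded space has \emph{finite type} if it is
finite-dimensional in each degree.

Let $C$ be a commutative cochain algebra, $W$ a positively graded space and
$\partial\colon W\to H^\ndot(C)$ a map of degree~$1$. We write $C\langle W\rangle$
for $C\otimes\Sym W$, where $dw$ is a cocycle representing $\partial w$. Up to
isomorphism this does not depend on the representatives. A quasi-isomorphism
$C\to C'$ induces a quasi-isomorphism $C\langle W\rangle\to C'\langle W\rangle$.

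\subsection{Derived quotients}
Let $I=I^2$ be a two-sided ideal of a unital algebra~$A$. By [HS, Theorem~B]
there is a DG algebra $B$ under $A$, unique up to quasi-isomorphism, such that
$H_0(B)=A/I$ and $B\Lo_AB\to B$ is a quasi-isomorphism. (The construction given
there is $\C$-linear.) The restriction functor from the derived category of $B$
to that of $A$ is fully faithful.

We represent $A\to B$ by a surjection $\wA\to B$, where $\wA\to A$ is a
quasi-isomorphism, and denote its kernel by~$J$. The image of $J$ in $A$ is $I$.
Since $J\Lo_{\wA}B$ is acyclic,
\begin{equation}\label{idem}
J\Lo_{\wA}J\to J\quad\text{is a quasi-isomorphism.}
\end{equation}
Property \eqref{idem} of a pair $J\subset\wA$ passes to opposite algebras, to
matrix algebras and to tensor products of pairs.

\begin{lemma}
Let $J\subset\wA$ be any DG ideal satisfying \eqref{idem}, with image $I=I^2$ in
$H_0(\wA)$. If the homology of a right DG module $Y$ is bounded below and killed
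by $I$, then $Y\Lo_{\wA}J$ is acyclic.
\end{lemma}

\begin{proof}
Put $X=Y\Lo J$. The triangle $X\to Y\to Y\Lo(\wA/J)$ shows that $H_\ndot(X)$ is
killed by $I^2=I$. Let $H_d(X)$ be the lowest nonzero group. By \eqref{idem} the
map $X\Lo J\to X$ is a quasi-isomorphism, so the action
$H_d(X)\otimes H_0(J)\to H_d(X)$ is onto. This is a contradiction.
\end{proof}

\subsection{Cyclic cochains}
For a DG algebra $R$, with or without unit, let
$$
CC_\ndot(R)=\bigoplus_{k\ge1}(R[1]^{\otimes k})_{\Z/k}
$$
be the Connes complex shifted by one. Let $CC^\ndot(R)$ be its dual and
$P^\ndot(R)$ the cohomology of the dual. Matrix trace followed by alternation
gives chain maps
$$
\tau\colon CC^\ndot(R)\to C^\ndot(\gl_r(R)),
$$
compatible with the corner inclusions. The invariant theory computation of [LQ],
[T], which does not use a unit, says that the corresponding map
$C_\ndot(\gl_r(R))_{\GL_r}\to\Sym CC_\ndot(R)$ is bijective in any given range of
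degrees when $r$ is large. Hence
\begin{equation}\label{lqt}
\tau\colon\Sym P^\ndot(R)\overset{\sim}{\to}H^\ndot(\gl_\infty(R))
\end{equation}
provided that $P^\ndot(R)$ has finite type and $\GL_r$ acts trivially on
$H_\ndot(\gl_r(R))$ for all~$r$. The last condition holds if $R$ has a unit.

The next lemma is Wodzicki's excision theorem in our situation.

\begin{lemma}
The map $CC_\ndot(\wA)/CC_\ndot(J)\to CC_\ndot(B)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\Br(J)=\bigoplus_{l\ge0}J[1]^{\otimes l}=\C\oplus Y$ be the bar complex.
Through the last factor, $Y$ is a right $\wA$-module, and $Y\Lo J\simeq Y$ by
\eqref{idem}. Multiplication by $x\in J_0$ has the null-homotopy
$y\mapsto\pm y\otimes x$. So $Y$ is acyclic by Lemma~1.2.

Choose a graded linear splitting $\wA=J\oplus B$ and filter cyclic words by the
number $k$ of letters from~$B$. For $k\ge1$ the graded piece is
$((B[1]\otimes\Br J)^{\otimes k})_{\Z/k}$. It maps quasi-isomorphically to the
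graded piece $(B[1]^{\otimes k})_{\Z/k}$ of $CC_\ndot(B)$.
\end{proof}

Dually, every cocycle $w\in CC^\ndot(J)$ extends to a cochain
$\widetilde w\in CC^\ndot(\wA)$ whose coboundary is pulled back from $B$, and
there is an exact sequence
\begin{equation}\label{les}
\dots\to P^k(B)\to P^k(A)\to P^k(J)\overset{\partial}{\to}P^{k+1}(B)\to\dots.
\end{equation}

\section{The complex of matchings}

In Sections 2 and 3 we assume:

\smallskip
(i) $A$ is finitely generated, left and right Noetherian, and $\GK A<\infty$;

(ii) $I=I^2$ annihilates every finite-dimensional $A$-module.
\smallskip

\noindent
By duality, condition (ii) is the same for left and for right modules.

\subsection{}
Let $\Gamma$ be a finite bipartite graph without multiple edges, with $p$ white
and $q$ black vertices. Place a copy of $A$ at each vertex. We write $v_i$ for an
element at a white vertex $i$, and $u_j$ for an element at a black vertex~$j$.
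The \emph{contraction} $c_e$ along an edge $e=\{i,j\}$ replaces $u_j\otimes v_i$
by the product $u_jv_i$, placed on the edge.

A \emph{matching} is a set $m$ of pairwise disjoint edges. Let $A_m$ be the tensor
product of copies of $A$ indexed by the edges of $m$ and by the vertices not
covered by~$m$. Put
$$
K^s_\Gamma(A)=\bigoplus_{|m|=s}A_m\otimes\det(\C^m),\qquad
d=\sum_ec_e\otimes(e\wedge-),
$$
where $e$ runs over the edges disjoint from those of $m$. Contractions commute,
so $d^2=0$. The definition makes sense for any DG algebra, with or without unit.

The complex $K_\Gamma=K_\Gamma(A)$ carries two commuting actions.

(a) The \emph{Lie algebra} $A$ acts by $a\cdot v=av$ at white vertices, by
$a\cdot u=-ua$ at black vertices, and by zero on the edges.

(b) The \emph{associative algebra}
$A_\Gamma=A^{\otimes p}\otimes(A^{\mathrm{op}})^{\otimes q}$ acts on the right.
The factor of a white vertex multiplies from the right, and the factor of a black
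vertex from the left, the element standing at this vertex or on the edge which
covers it.

Let $I_\Gamma=I^{\otimes(p+q)}\subset A_\Gamma$. We call an $A_\Gamma$-module
\emph{negligible} if $I_\Gamma$ kills it. Since $I_\Gamma^2=I_\Gamma$, negligible
modules are closed under subquotients and extensions.

For an edge $e$, let $\Gamma-e$ be the graph with this edge deleted, and
$\Gamma/e$ the graph with both of its endpoints deleted. The matchings which
contain $e$ span a subcomplex $K_{\Gamma/e}\otimes A$, shifted by one, with
quotient $K_{\Gamma-e}$. This gives an exact sequence, compatible with (a) and
(b):
\begin{equation}\label{del}
\dots\to H^{s-1}(K_{\Gamma/e})\otimes A\to H^s(K_\Gamma)\to H^s(K_{\Gamma-e})
\overset{c_e}{\to}H^s(K_{\Gamma/e})\otimes A\to\dots.
\end{equation}

\subsection{}
The growth estimate below is modelled on Borho's argument for bimodules, see
[KL, Ch.~5].

\begin{lemma}
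Let $R_1,\dots,R_k\subset\End_\C L$, $k\ge3$, be pairwise commuting, finitely
generated unital subalgebras of finite Gelfand--Kirillov dimension. Suppose that
together they act irreducibly, and that $L$ is finitely generated over each of
them. Then $\dim L<\infty$.
\end{lemma}

\begin{proof}
Number the algebras so that $\GK R_1$ is maximal. We first show that
$R_1\otimes R_2$ acts faithfully. Let $\sum a_sb_s=0$, with $a_s\in R_1$ and
$b_s\in R_2$. For $x'\in R_1$ and $x''\in R_2\cdots R_k$ we have
$$
\sum a_s\,x'x''\,b_s=x''\Bigl(\sum a_sb_s\Bigr)x'=0.
$$
The space $L$ has countable dimension, so the commutant of $R_1\cdots R_k$
is~$\C$. By the density theorem, $\sum a_sxb_s=0$ for all $x\in\End_\C L$. Taking
$x$ of rank one, we get $\sum a_s\otimes b_s=0$.

Choose finite-dimensional generating subspaces $E_1\subset R_1$ and
$E_2\subset R_2$ containing~$1$, and a finite-dimensional $L_0$ with $R_3L_0=L$.
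Then $E_1E_2L_0\subset E_3L_0$ for some finite-dimensional $E_3\subset R_3$, and
hence $E_1^mE_2^mL_0\subset E_3^mL_0$. An element of $R_1\otimes R_2$ is
determined by its restriction to~$L_0$. Therefore
$$
\dim E_1^m\cdot\dim E_2^m\le(\dim L_0)^2\dim E_3^m .
$$
If $R_2$ were infinite-dimensional, we would have $\dim E_2^m\ge m$, and so
$\GK R_1+1\le\GK R_3$. Thus $R_2$ is finite-dimensional, and so is~$L$.
\end{proof}

\subsection{}

\begin{theorem}
For every $\Gamma$ and every $s>0$ the module $H^s(K_\Gamma)$ is negligible.
\end{theorem}

\begin{proof}
We use induction on the total number of vertices and edges. The complex of a
disjoint union is the tensor product of the complexes, so we may assume that
$\Gamma$ is connected. For one vertex there is nothing to prove. For two vertices
the complex is the surjection $A\otimes A\to A$.

Suppose that there are at least three vertices. For $s\ge2$ the assertion follows
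from \eqref{del}. Put $H=H^1(K_\Gamma)$. By \eqref{del}, for \emph{every} edge $e$
the submodule $HI_\Gamma$ lies in the image of $H^0(K_{\Gamma/e})\otimes A$. The
factors of the two endpoints of $e$ act on this last space as on a direct sum of
copies of the bimodule~$A$. As $A$ is Noetherian, we conclude:

\smallskip
$(*)$ the module generated by a finite subset of $HI_\Gamma$ under the factors of
two adjacent vertices is finitely generated over either factor alone.
\smallskip

Let $X\subset HI_\Gamma$ be a cyclic $A_\Gamma$-submodule. Fix a vertex and a
spanning tree rooted at it, and remove the leaves one at a time. By $(*)$, at each
step $X$ is still finitely generated over the factors of the remaining vertices.
So $X$ is finitely generated over the factor of any single vertex. The same then
holds for all its subquotients.

Suppose that $XI_\Gamma\ne0$. Being finitely generated, it has a simple
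quotient~$L$, and $LI_\Gamma=L$ because $I_\Gamma$ is idempotent. But $L$ is
finite-dimensional by Lemma~2.2, so $LI_\Gamma=0$ by~(ii). Hence $XI_\Gamma=0$
for every $X$, and $HI_\Gamma=HI_\Gamma^2=0$.
\end{proof}

\section{Unstable excision}

We use the subscript $p,q$ for the complete bipartite graph with $p$ white and $q$
black vertices. Put $T_{p,q}=H^0(K_{p,q})$. This is the space of tensors in
$A^{\otimes p}\otimes A^{\otimes q}$ all of whose contractions vanish. The DG Lie
algebra $J$ acts on it through the map $J\to A$ and the action~(a).

\subsection{}
We need a general observation. For a DG Lie algebra $\g$ and a $\g$-module $T$,
\begin{equation}\label{act}
\text{the action }\g\otimes T\to T\text{ induces zero on }H_\ndot(\g;-).
\end{equation}
Indeed, replace $T$ by a semifree resolution. Then $\g\otimes T$ is semifree too,
so both homologies are computed by coinvariants, on which the action map
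vanishes.

\begin{propos}
If $(p,q)\ne(0,0)$, then the $A_{p,q}$-module $H_d(J;T_{p,q})$ is negligible for
every~$d$.
\end{propos}

\begin{proof}
We use induction on $d$, for all $(p,q)$ at once, starting from $d=-1$. The two
colours are interchanged by passing to opposite algebras, so assume $p\ge1$.

Add a white vertex $v_0$ and a black vertex $u_0$. Let $\Gamma$ be the complete
bipartite graph on the enlarged set, $e$ the edge between the new vertices, and
$E=H^0(K_{\Gamma-e})$. By \eqref{del} and Theorem~2.3 we have an exact sequence
$$
0\to T_{p+1,q+1}\to E\overset{c_e}{\to}T_{p,q}\otimes A\to Z\to0
$$
with $Z$ negligible. Here $J$ acts trivially on the factor~$A$. The module
$H_d(J;Z)$ is negligible, and so is $H_{d-1}(J;T_{p+1,q+1})$ by induction.
Therefore the map
$$
c_e\colon H_d(J;E)\to H_d(J;T_{p,q})\otimes A
$$
has negligible cokernel. That is, its image contains
$H_d(J;T_{p,q})I_{p,q}\otimes I$.

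For $x\in I$, let $\mu_x\colon T_{p,q}\otimes A\to T_{p,q}$ send $t\otimes a$ to
the result of multiplying $t$ from the right by $xa$ at the first white vertex. We
claim that $\mu_xc_e$ induces zero on homology. Granting this,
$H_d(J;T_{p,q})I_{p,q}$ is killed by $I^2=I$ acting at the first white vertex.
Since $I_{p,q}$ is idempotent, it is zero, as required.

To prove the claim, consider the $J$-equivariant maps
$$
E\overset{\sigma}{\to}(A\otimes A)\otimes T_{p,q}\overset{\rho}{\to}T_{p,q}.
$$
The map $\sigma$ permutes the factors: it moves the pair $v_1\otimes u_0$ to the
front, and puts $v_0$ in the place of~$v_1$. The map $\rho$ sends
$v\otimes u\otimes t$ to $(vxu)\cdot t$, using the action~(a). So $\rho\sigma$ is
a sum of $p+q$ terms. The term with $v_1xu_0v_i$, $i\ge2$, factors through the
contraction of $u_0$ with~$v_i$. The term with $-u_jv_1xu_0$, $j\ge1$, factors
through the contraction of $u_j$ with~$v_1$. All these terms vanish on $E$. The
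remaining term has $v_1xu_0v_0$ in the first place. Thus $\rho\sigma=\mu_xc_e$.

Lift $x$ to $\widetilde x\in J_0$. The composition of $\rho$ with the
quasi-isomorphism $\wA\otimes\wA\otimes T_{p,q}\to A\otimes A\otimes T_{p,q}$
factors as
$$
\wA\otimes\wA\otimes T_{p,q}\to J\otimes T_{p,q}\to T_{p,q},
$$
where the first arrow comes from the equivariant chain map
$v\otimes u\mapsto v\widetilde xu$ and the second is the action. By \eqref{act},
$\rho$ induces zero on homology.
\end{proof}

\subsection{}

\begin{theorem}
For every $r\ge1$ the corner inclusion induces an isomorphism
$H_\ndot(\gl_r(J))\to H_\ndot(\gl_\infty(J))$.
\end{theorem}

\begin{proof}
Our assumptions pass to $\Mat_r(A)$. Doubling the size repeatedly, we see that it
is enough to treat the inclusion $J=\gl_1(J)\subset\gl_2(J)$.

Give the matrix entries $J_{11},J_{12},J_{21},J_{22}$ the weights $0,1,1,2$. The
bracket does not increase the weight, and the associated graded DG Lie algebra is
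$J\ltimes\mathfrak n$, where $\mathfrak n=J_{12}\oplus J_{21}\oplus J_{22}$. The
only bracket in $\mathfrak n$ is the product $J_{21}\otimes J_{12}\to J_{22}$. The
Lie algebra $J$ acts on $J_{12}$, $J_{21}$, $J_{22}$ as it does in (a) on a white
vertex, a black vertex and an edge. We obtain an exhaustive increasing filtration
of $C_\ndot(\gl_2(J))$, starting with $C_\ndot(J)$, whose associated graded
complex is $C_\ndot(J;C_\ndot(\mathfrak n))$.

The complex $C_\ndot(\mathfrak n)$ is the direct sum over $(p,q)$ of the
subcomplexes
$$
\bigoplus_s\wedge^{p-s}J_{12}\otimes\wedge^{q-s}J_{21}\otimes\wedge^sJ_{22},
$$
of weight $p+q$. Up to a shift by $p+q$, this subcomplex is the direct summand of
$K_{p,q}(J)$ on which the permutations of the white vertices and of the black
vertices act by their signs. So it remains to prove that
$C_\ndot(J;K_{p,q}(J))$ is acyclic for $(p,q)\ne(0,0)$.

Put $J_{p,q}=J^{\otimes(p+q)}\subset\wA_{p,q}$. The action (b) gives a
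$J$-equivariant map
$$
K_{p,q}(\wA)\Lo_{\wA_{p,q}}J_{p,q}\to K_{p,q}(J).
$$
On the term of a matching it is a tensor product of maps $\wA\Lo_{\wA}J\to J$, one
for each uncovered vertex, and $J\Lo_{\wA}J\to J$, one for each edge. By
\eqref{idem} it is a quasi-isomorphism. Hence
$$
C_\ndot(J;K_{p,q}(J))\simeq Y\Lo_{\wA_{p,q}}J_{p,q},\qquad
Y=C_\ndot(J;K_{p,q}(A)).
$$
The homology of $Y$ is bounded below, and each group has a finite filtration by
subquotients of the modules $H_d(J;H^s(K_{p,q}))$. These are negligible, by
Theorem~2.3 for $s>0$ and by Proposition~3.1 for $s=0$. Lemma~1.2, applied to
$J_{p,q}\subset\wA_{p,q}$, completes the proof.
\end{proof}

\subsection{The excision theorem}

\begin{theorem}
Let $A$ and $I$ satisfy \emph{(i), (ii)}, and let $B$ be the derived quotient.
Suppose that $W=P^\ndot(J)$ has finite type. Then for every $r\ge1$ there is a
quasi-isomorphism of commutative DG algebras
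$$
C^\ndot(\gl_r(B))\langle W\rangle\to C^\ndot(\gl_r(\wA))\simeq C^\ndot(\gl_r(A)),
$$
where $dw$ represents $\tau(\partial w)$ and $\partial$ is the map
in~\eqref{les}.
\end{theorem}

\begin{proof}
The space $H_\ndot(\gl_r(J))$ is a rational representation of $\GL_r$. By
Theorem~3.2 it is spanned by classes from $\gl_1(J)$, which are fixed by the
diagonal torus. So it is a trivial representation. By \eqref{lqt} and
Theorem~3.2,
\begin{equation}\label{fib}
\tau\colon\Sym W\overset{\sim}{\to}H^\ndot(\gl_r(J))\qquad\text{for all }r\ge1.
\end{equation}

Represent a basis of $W$ by cocycles $w$, and extend them to cochains
$\widetilde w$ as in Subsec.~1.3. Pull-back from $\gl_r(B)$, together with
$w\mapsto\tau(\widetilde w)$, defines the required map of DG algebras.

A graded linear splitting identifies $C_\ndot(\gl_r(\wA))$ with
$C_\ndot(\gl_r(B))\otimes C_\ndot(\gl_r(J))$. Filter by the degree of the first
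factor. Since $J$ is an ideal, the associated graded differential is that of the
second factor. Give the target of our map the dual filtration, and filter its
source by the degree in $C^\ndot(\gl_r(B))$. Both filtrations are finite in each
degree. On the cohomology of the associated graded complexes our map is the
tensor product of the identity of $C^\ndot(\gl_r(B))$ with \eqref{fib}. Hence it
is a quasi-isomorphism.
\end{proof}

\section{Differential operators on flag varieties}

Let $M$ be a generalized flag variety of a semisimple group with Lie algebra~$\g$,
and $\lambda$ a line bundle with $V=H^0(M,\lambda)\ne0$. Let $\mathcal D$ be the
sheaf of algebraic differential operators in~$\lambda$, and
$A=\Dif_{\lambda,M}=\Gamma(M,\mathcal D)$. Holomorphic operators give the same
algebra. The weight of $\lambda$ is dominant, so by the Beilinson--Bernstein
theorem ([BB]; see also [HP] for partial flags) the functor of global sections is
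an equivalence between quasi-coherent $\mathcal D$-modules and $A$-modules.

\subsection{}
The following facts are standard.

\begin{lemma}
\emph{(1)} The algebra $A$ satisfies condition \emph{(i)} of Section~\emph2.

\emph{(2)} The module $V$ is simple, and every finite-dimensional $A$-module is a
direct sum of copies of~$V$.

\emph{(3)} The DG algebra $\REnd_A(V)$ is quasi-isomorphic to $H^\ndot(M;\C)$.

\emph{(4)} $HC^{2k+1}(A)=0$ and $\dim HC^{2k}(A)=b_0(M)+b_2(M)+\dots+b_{2k}(M)$.
The periodicity operator $S$ is injective on $HC^\ndot(A)$.
\end{lemma}

\begin{proof}
(1) The moment map $T^*M\to\g^*$ is proper and generically finite over its image.
By the Grauert--Riemenschneider theorem, $H^{>0}(T^*M,\O)=0$. So the associated
graded algebra of $A$ is $\O(T^*M)$, a finite module over $\Sym\g$.

(2) The module $V$ corresponds to the simple $\mathcal D$-module $\lambda$. Let
$L$ be a finite-dimensional module. Since $\O$ and $\g$ generate $\mathcal D$, the
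sheaf $\mathcal D\otimes_AL$ is a quotient of $\O\otimes L$. So it is the tensor
product of $\lambda$ with a flat vector bundle. This flat bundle is trivial,
because $M$ is projective and simply connected.

(3) We have $\REnd_A(V)\simeq\REnd_{\mathcal D}(\lambda)$, which is the de Rham
algebra of~$M$. It is formal by [DGMS].

(4) By the equivalence above, $HH_\ndot(A)$ is the Hochschild homology of the
derived category of coherent $\mathcal D$-modules. Remove the Bruhat cells from
$M$ one at a time, each being closed in what remains. By Kashiwara's equivalence
and the localization theorem of [K], a cell $\C^d$ contributes the term
$HH_\ndot(\Dif_d)$ to a long exact sequence. This term is a line in degree $2d$
([FT]). All degrees are even, so the odd groups $HH_{2d+1}(A)$ vanish and
$\dim HH_{2d}(A)=b_{2d}(M)$. Now apply Connes' exact sequence.
\end{proof}

\subsection{The algebra $\R_N(M)$}
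A \emph{free model} of $H^\ndot(M;\C)$ is a cochain algebra $F=(T(U),d)$
quasi-isomorphic to it, where $U$ has finite type and lies in degrees $\ge2$.
Replacing each generator by a generic $N\times N$ matrix gives a commutative DG
algebra $F_N=\Sym(U\otimes\gl_N^*)$. Let $F_\natural=F/(\C+[F,F])$ be the complex
of cyclic words. The trace is a chain map $F_\natural\to F_N^{\GL_N}$. Let $W_F$
be the space $H^\ndot(F_\natural)$ with degrees lowered by one.

\begin{defin}
$\R^\ndot_N(M)$ is the cohomology algebra of $F_N^{\GL_N}\langle W_F\rangle$,
where $dw$ is the trace of a cocycle representing~$w$.
\end{defin}

The result does not depend on $F$ (cf.\ [BKR]). Indeed, the minimal free model
maps quasi-isomorphically to any other. Such a map is a quasi-isomorphism on the
complexes of generators, since these compute the reduced part of $\Tor^F(\C,\C)$.
Filtering by word length, we see that it is a quasi-isomorphism on $F_N$ and
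on~$F_\natural$.

\subsection{Main Theorem}

\begin{theorem}
Let $r\ge1$ and $N=r\dim V$. There is an isomorphism of graded algebras
$$
H^\ndot(\gl_r(\Dif_{\lambda,M}))\simeq
\wedge^\ndot\bigl(P^\ndot(A)/\langle t_{2N+1},t_{2N+3},\dots\rangle\bigr)
\otimes\R^\ndot_N(M),
$$
in which the first factor is the image of
$H^\ndot(\gl_\infty(A))=\wedge^\ndot(P^\ndot(A))$.
\end{theorem}

\begin{proof}
Let $I$ be the annihilator of $V$ and $\ell=\dim V$, so that $A/I=\Mat_\ell(\C)$.
As $A$ is Noetherian, $A/I^2$ is finite-dimensional. By Lemma~4.1(2) it is killed
by~$I$. Hence $I=I^2$, and conditions (i), (ii) hold. Let $B$ be the derived
quotient.

\emph{The algebra $B$.} Since $H_0(B)=\Mat_\ell(\C)$ and idempotents split in the
derived category, the module $B$ is a direct sum of $\ell$ copies of one object.
Taking endomorphisms, we find $B\simeq\Mat_\ell(B')$, where $H_0(B')=\C$. The
module $V$ corresponds to the $B'$-module $\C$, so
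$$
\REnd_{B'}(\C)\simeq\REnd_B(V)\simeq\REnd_A(V)\simeq H^\ndot(M;\C).
$$
Replace $B'$ by its minimal free resolution. Its generators have positive degrees
and are dual, up to a shift, to $\Ext^{>0}_{B'}(\C,\C)$. So $B'=\C\oplus B'_+$ has
finite type. The dual $F$ of $\Br(B'_+)$ computes $\REnd_{B'}(\C)$, and is
therefore a free model of $H^\ndot(M;\C)$. Directly from the definitions,
$$
C^\ndot(\gl_N(B'_+))=F_N,\qquad CC^\ndot(B'_+)=F_\natural,
$$
and $\tau$ becomes the trace.

We have $\gl_r(B)\simeq\gl_N(B')=\gl_N\ltimes\gl_N(B'_+)$. The cochains relative
to the reductive subalgebra $\gl_N$ form the algebra $F_N^{\GL_N}$. By the
Hochschild--Serre theorem, multiplying them by cocycles pulled back from $\gl_N$
gives a quasi-isomorphism
\begin{equation}\label{hs}
\wedge^\ndot(t_1,t_3,\dots,t_{2N-1})\otimes F_N^{\GL_N}\to C^\ndot(\gl_N(B')).
\end{equation}

\emph{The space $W$.} By Morita invariance,
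$P^\ndot(B)=P^\ndot(\C)\oplus H^\ndot(F_\natural)$. The Morita isomorphism is given
by the matrix trace, so it is compatible with $\tau$ and with~$S$. The generators
of $P^\ndot(\C)$ pull back to the classes $t_{2k+1}\in P^\ndot(A)$. These are
nonzero, as one sees by evaluating on the cycles $1^{\otimes(2k+1)}$.

By Goodwillie's theorem [G, Theorem IV.2.1], the map $B'\to H_0(B')=\C$ is an
isomorphism on periodic cyclic homology. Since $B'$ has finite type, every element
of $H^\ndot(F_\natural)$ is therefore killed by a power of~$S$. By Lemma~4.1(4),
$H^\ndot(F_\natural)$ maps to zero in $P^\ndot(A)$. Now \eqref{les} gives
$$
W=W'\oplus W_F,\qquad W'=P^\ndot(A)/\langle t_1,t_3,\dots\rangle,
$$
where $\partial$ vanishes on $W'$ and is the tautological map on $W_F$. In
particular $W$ has finite type.

\emph{Conclusion.} By Theorem~3.3 and \eqref{hs}, $C^\ndot(\gl_r(A))$ is
quasi-isomorphic to
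$$
\wedge^\ndot(t_1,\dots,t_{2N-1})\otimes\wedge^\ndot(W')\otimes
F_N^{\GL_N}\langle W_F\rangle .
$$
This gives the isomorphism. For $w\in W'$ the extension $\widetilde w$ can be
taken to be a cyclic cocycle on $A$, so the first two factors consist of stable
classes. The remaining stable generators $\tau(t_{2k+1})$, $k\ge N$, are pulled
back from $\gl_N$, where they vanish by the Amitsur--Levitzki identity.
\end{proof}

In particular, the cohomology is finite-dimensional in each degree, and as an
algebra it depends on $\lambda$ and $r$ only through the number~$N$.

\subsection{The stable range}

\begin{corollary}
The map $H^j(\gl_\infty(A))\to H^j(\gl_r(A))$ is bijective for $j\le2N$. For
$j=2N+1$ its kernel is spanned by $t_{2N+1}$, and its cokernel is isomorphic to
$\Sym^{N+1}H^2(M;\C)$.
\end{corollary}

\begin{proof}
Take $F$ minimal, so that $U^2=H^2(M;\C)$ and $dU^2=0$. By the fundamental
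theorems on matrix invariants [P], the trace map
$\Sym F_\natural\to F_N^{\GL_N}$ is onto. Its kernel $Z$ vanishes in word length
$\le N$. In word length $N+1$ it is $\Sym^{N+1}U$, spanned by the polarized
Cayley--Hamilton identities. So $Z$ lies in degrees $\ge2N+2$, and
$Z^{2N+2}=\Sym^{N+1}U^2$ consists of cocycles.

The algebra $(\Sym F_\natural)\langle W_F\rangle$ has cohomology~$\C$. Hence
$\R^j_N(M)=H^{j+1}(Z\otimes\Sym W_F)$ for $j>0$. As $W_F$ lies in positive degrees,
this group is zero for $j\le2N$ and equals $Z^{2N+2}$ for $j=2N+1$.
\end{proof}

\section{The case of projective space}

\subsection{A free model}
Fix $n\ge1$. Let $F$ be the free associative algebra on generators $\theta_a$,
$a\ge0$, of degree $2na+2$, and $c_a$, $a\ge1$, of degree $2na+1$. Introduce a
central variable $z$ and the series $\theta=\sum\theta_az^a$, $c=\sum c_az^a$.
Put $d=d_0+d_1$, where
$$
d_0\theta=\theta c-c\theta,\quad d_0c=-c^2,\qquad
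d_1\theta=0,\quad d_1c=z\theta^{n+1}.
$$
One checks on the generators that $d_0^2=d_1^2=d_0d_1+d_1d_0=0$. The differential
$d_0$ preserves the number of letters $\theta$, and $d_1$ raises it by $n+1$. We
call the resulting filtration the \emph{$\theta$-filtration}. It is finite in each
degree.

\begin{lemma}
$(F,d)$ is a free model of $H^\ndot(\CP^n;\C)=\C[x]/(x^{n+1})$.
\end{lemma}

\begin{proof}
The complex $(F,d_0)$ is the dual bar construction of the free graded commutative
algebra $\C[z,s]$, with $z$ even and $s$ odd. Its cohomology is
$\C[\theta_0]\otimes\wedge^\ndot(c_1)$. The next differential in the spectral
sequence of the $\theta$-filtration sends $c_1$ to $\theta_0^{n+1}$. So the map
which sends $\theta_0$ to $x$ and the other generators to zero is a
quasi-isomorphism.
\end{proof}

\subsection{}
Let $c'=dc/dz$. Define elements $p_{k,a}$ ($k\ge1$) and $q_{k,a}$ ($k>n$), for
$a\ge0$, by
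$$
\Tr\theta^k=\sum_{a\ge0}p_{k,a}z^a,\qquad
\Tr(\theta^{k-n-1}c')=\sum_{a\ge0}\Bigl(1+\frac{(n+1)a}k\Bigr)q_{k,a}z^a .
$$
We regard them as elements either of $F_\natural$ or of $F_N^{\GL_N}$. Their
degrees are $2k+2na$ and $2k+2na-1$. By the cyclic property of the trace they are
$d_0$-closed, and
$$
d_1\Tr(\theta^{k-n-1}c')=\Tr\bigl(\theta^{k-n-1}(z\theta^{n+1})'\bigr)
=\Bigl(1+\frac{n+1}k\,z\frac d{dz}\Bigr)\Tr\theta^k .
$$
Therefore
\begin{equation}\label{dq}
dp_{k,a}=0,\qquad dq_{k,a}=p_{k,a}.
\end{equation}

Up to an even regrading, $(F_N^{\GL_N},d_0)$ is the restricted cochain complex of
the Lie superalgebra $\gl_N[z,s]$ relative to $\gl_N$. For the invariant
polynomials $\Tr x,\dots,\Tr x^N$, the strong Macdonald theorem reads as follows.

\begin{theorem}[{[FGT]}, Theorem B]
The cohomology of $(F_N^{\GL_N},d_0)$ is the free graded commutative algebra on
the classes $p_{k,a}$ with $1\le k\le N$ and $q_{k,a}$ with $n<k\le N+n$, where
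$a\ge0$. \qed
\end{theorem}

\subsection{}

\begin{theorem}
For all $n,N\ge1$ the algebra $\R_N^\ndot(\CP^n)$ is an exterior algebra with one
generator $\xi_j$ in each odd degree $j\ge2N+1$. Consequently, for $m\ge0$,
$r\ge1$, $A=\Dif_{\O(m),\CP^n}$ and $N=r\binom{m+n}n$,
$$
H^\ndot(\gl_r(A))\simeq
\wedge^\ndot\bigl(P^\ndot(A)/\langle t_{2N+1},t_{2N+3},\dots\rangle\bigr)
\otimes\wedge^\ndot(\xi_{2N+1},\xi_{2N+3},\dots).
$$
This exterior algebra has $\min(k,n)+1$ generators in degree $2k+1$, for each
$k\ge0$.
\end{theorem}

\begin{proof}
Let $C\subset F_N^{\GL_N}$ be the subalgebra generated by the elements listed in
Theorem~5.2. By that theorem it is free on them. By Newton's identities, every
series $\Tr\theta^k$ is a polynomial in $\Tr\theta,\dots,\Tr\theta^N$. So $C$
contains all the $p_{k,a}$, and by \eqref{dq} it is preserved by~$d$. Comparing the
spectral sequences of the $\theta$-filtrations, we see that
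$C\subset F_N^{\GL_N}$ is a quasi-isomorphism for~$d$.

Next we find $W_F$. In any fixed range of degrees, $F_N^{\GL_N}=\Sym F_\natural$
for large~$N$. So Theorem~5.2 implies that all the $p_{k,a}$, $k\ge1$, and
$q_{k,a}$, $k>n$, form a basis of $H^\ndot(F_\natural,d_0)$. By \eqref{dq} and the
$\theta$-filtration, the $p_{k,a}$ with $1\le k\le n$ form a basis of
$H^\ndot(F_\natural,d)$. Denote the corresponding basis of $W_F$ by $q_{k,a}$,
$1\le k\le n$. Then $\R_N^\ndot(\CP^n)$ is the cohomology of
$$
C\langle W_F\rangle=\C[\,p_{k,a}\mid 1\le k\le N\,]\otimes
\wedge^\ndot(q_{k,a}\mid1\le k\le N+n),\qquad dq_{k,a}=p_{k,a}.
$$

The generators with $k\le N$ form a Koszul complex $C'$, whose cohomology is~$\C$.
For $k>N$ the element $p_{k,a}$ is a cocycle of positive degree in $C'$, so
$p_{k,a}=dy_{k,a}$ with $y_{k,a}\in C'$. The elements $q_{k,a}-y_{k,a}$ are closed,
and
$$
C\langle W_F\rangle=C'\otimes
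\wedge^\ndot(q_{k,a}-y_{k,a}\mid N<k\le N+n,\ a\ge0).
$$
Their degrees $2(k+na)-1$ run exactly once through the odd numbers $\ge2N+1$. This
proves the first assertion. The others follow from Theorem~4.3 and Lemma~4.1(4).
\end{proof}

For $n=1$ the pull-back $\iota^*\Psi_{2k+1}$ of the Lifting cocycle is a nonzero
primitive stable class which vanishes on cycles of scalar matrices
([Sh1], Subsec.~4.3.7). So it spans $P^{2k+1}(A)/\langle t_{2k+1}\rangle$ for
$k\ge1$, and we obtain the formula stated in the Abstract.

\begin{example}
Let $A$ be the algebra of untwisted differential operators on $\CP^1$, and $r=1$.
Then $V=\C$, $N=1$ and $\xi_3=q_{2,0}-q_{1,0}\,p_{1,0}$. In terms of $A$ this means
the following. Let $\kappa$ be a Hochschild cocycle generating $\Ext^2_A(\C,\C)$.
Since $\Ext^4_A(\C,\C)=0$, we have $\kappa\cup\kappa=d\beta$. Since $HC^1(A)=0$, the
Lie cocycle $\Alt\kappa$ equals $d\eta$ for some $\eta$. Then
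$$
\xi_3=\Alt\beta-\eta\wedge\Alt\kappa .
$$
\end{example}

\begin{remark}
The computation depends only on the ring $H^\ndot(M;\C)$. So it also gives the
complete answer for the quadrics of odd dimension.
\end{remark}

\end{document}
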